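# A short proof of the low-degree and statistical lower bounds for spiked matrices with a variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** De and Kunisky proved sharp low-degree and statistical lower bounds for detecting a low-rank signal in Gaussian noise with a variance profile. They treat block profiles by a finite-dimensional large deviation argument, and general profiles by a combinatorial analysis of graph sums. We prove both of their main theorems by one short, elementary argument: replace the summands of the overlap, one at a time, by Gaussian vectors of slightly larger variance. The argument also gives more. For general profiles it allows any fixed rank and needs no symmetry of the prior. The low-degree bound holds for every subgaussian prior and up to degree $cN$.

## 1. Known results and the new statement

### The model

Fix $\beta>0$, an integer $\kappa\ge1$, and a centered probability measure $\nu$ on $\mathbb R^\kappa$ with covariance $\Sigma\preceq I$. For each $N$, let $\Phi$ be a symmetric $N\times N$ matrix with nonnegative entries, the reciprocals of the noise variances. By Perron–Frobenius, its operator norm $\|\Phi\|$ equals its top eigenvalue $\lambda_1(\Phi)$.

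We observe $Y_{ij}$ for the pairs $i\le j$ with $\Phi_{ij}>0$. The other entries have infinite variance and are unobserved.

- Under $\mathbb Q$, the $Y_{ij}\sim\mathcal N(0,1/\Phi_{ij})$ are independent.
- Under $\mathbb P$, we add $\beta\langle x_i,x_j\rangle/\sqrt N$ to this noise, where $x_1,\dots,x_N\sim\nu$ are independent of each other and of the noise.

Functions $f_N$ achieve *strong separation* if
$$\mathbb E_{\mathbb P}f_N-\mathbb E_{\mathbb Q}f_N=\omega\big(\sqrt{\operatorname{Var}_{\mathbb P}f_N}+\sqrt{\operatorname{Var}_{\mathbb Q}f_N}\big).$$
Tests achieve *strong detection* if both error probabilities tend to zero. The low-degree and ordinary $\chi^2$-divergences are defined by
$$1+\chi^2_{\le D}=\sup_{f\ne0,\ \deg f\le D}\frac{(\mathbb E_{\mathbb P}f)^2}{\mathbb E_{\mathbb Q}f^2},\qquad 1+\chi^2=\mathbb E_{\mathbb Q}\Big(\frac{d\mathbb P}{d\mathbb Q}\Big)^2.$$

Throughout, $|\cdot|$ is the Euclidean norm, $m=\kappa^2$, and
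$$u=x\otimes x'\in\mathbb R^m,\qquad x,x'\sim\nu\text{ independent}.$$
Thus $\mathbb Eu=0$ and $\mathbb Euu^\top=\Sigma\otimes\Sigma\preceq I$.

### Previous results

For constant $\Phi$, the statistical lower bound at the spectral threshold appears in [PWBM]. The low-degree bound is in [KWB], and its extension to higher rank is in [BBKMW]. For block profiles, the threshold $\beta_*$ below was conjectured to be the computational threshold in [GKKZ]. In rank one it is attained by the spectral algorithm of [PKK], as proved in [MKK, BCSvH].

The two main theorems of De and Kunisky [DK] are as follows. They call $u$ *1-moment-subgaussian* if it is symmetric and $\mathbb E\langle u,v\rangle^{2k}\le(2k-1)!!$ for all unit vectors $v$ and all $k\ge1$.

**Theorem A** ([DK, Theorem 1.10]). *Let $\Phi_{ij}=\bar\Phi_{\tau(i)\tau(j)}$, where $\bar\Phi$ is a fixed $n\times n$ matrix and $\tau:[N]\to[n]$ satisfies $\#\tau^{-1}(k)/N\to\rho_k>0$. Suppose that $\nu$ has bounded support and*
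$$\beta<\beta_*:=\lambda_1\big(\operatorname{diag}(\rho)^{1/2}\,\bar\Phi\,\operatorname{diag}(\rho)^{1/2}\big)^{-1/2}.$$

1. *Polynomials of degree $o(N/\log N)$ cannot achieve strong separation.*
2. *If $u$ is 1-moment-subgaussian, then $\chi^2=O(1)$, and strong separation and strong detection are impossible.*

**Theorem B** ([DK, Theorem 1.11]). *Let $\kappa=1$ and let $\nu$ be symmetric. Suppose that $\Phi_{ij}\le B$ for a constant $B$, that $\lambda_1(\Phi)/N\to\hat\mu_1>0$, and that $\beta<\beta_*:=\hat\mu_1^{-1/2}$.*

1. *If $u$ is subgaussian and $DN^2/\lambda_1(\Phi)^3\to0$, then polynomials of degree at most $D=D(N)$ cannot achieve strong separation.*
2. *If $u$ is 1-moment-subgaussian, then $\chi^2=O(1)$, and strong separation and strong detection are impossible.*

To my knowledge, the proofs in [DK] are the only existing proofs of these theorems. The authors expect that the rank-one and symmetry assumptions in Theorem B can be relaxed, but that this needs a considerably different approach.

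### What is new

The contribution of this paper is a single short proof of the following theorem, which contains Theorems A and B.

**Theorem 1.** *Suppose that $0\le\Phi_{ij}\le B$ for a constant $B>0$, and that*
$$\limsup_{N\to\infty}\ \beta^2\lambda_1(\Phi)/N<1.\tag{1}$$

**(a)** *If $\mathbb Ee^{a|u|}<\infty$ for some $a>0$, then there is $c>0$ such that $\chi^2_{\le\lfloor cN\rfloor}=O(1)$. Hence polynomials of degree at most $cN$ cannot achieve strong separation.*

**(b)** *If $\mathbb Ee^{\langle u,h\rangle}\le e^{|h|^2/2}$ for all $h\in\mathbb R^m$, then $\chi^2=O(1)$. Hence strong separation and strong detection are impossible.*

Since $|u|=|x||x'|\le(|x|^2+|x'|^2)/2$, part (a) applies to every subgaussian $\nu$. This includes the Gaussian prior, which Theorems A and B both exclude. Condition (1) also allows $\lambda_1(\Phi)=o(N)$, with no loss in the degree.

**Theorem 1 implies Theorems A and B.** We check the profile, the prior and the degree.

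*Profile.* In Theorem B, the hypotheses on $\Phi$ are immediate. In Theorem A, $\Phi$ has bounded entries, and $\Phi=Z\bar\Phi Z^\top$ for the $N\times n$ block indicator matrix $Z$. So $\Phi$ has the same nonzero eigenvalues as $(Z^\top Z)^{1/2}\bar\Phi(Z^\top Z)^{1/2}$. Since $Z^\top Z/N\to\operatorname{diag}(\rho)$, we get $\lambda_1(\Phi)/N\to\beta_*^{-2}$, which gives (1).

*Prior.* A bounded or subgaussian $u$ satisfies the hypothesis of (a). A 1-moment-subgaussian $u$ satisfies that of (b), by summing the exponential series.

*Degree.* The degree is $o(N)$ in both theorems. In Theorem B this follows from $\lambda_1(\Phi)\le BN$. ∎

### Idea of the proof, and credit

Both divergences are expectations of a function of one quadratic form in independent copies of $u$. We replace these copies one at a time by Gaussian vectors with covariance $\theta I$, where $\theta>1$ is close enough to $1$ that the form stays subcritical.

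The usual replacement argument matches variances and must then add up the third-order errors. Here the extra variance gives a second-order gain. This gain exceeds the third-order error whenever the coefficient of the replaced vector is smaller than a constant $\delta$, *uniformly in the degree*. So each replacement can only increase the expectation, apart from an event of probability $e^{-\Omega(N)}$. On that event a crude bound suffices.

The formula for the divergences in Section 2 is standard [KWB, Theorem 2.6], and we include its proof. The replacement method is Lindeberg's [Lin]; see [MOO] for multilinear forms. The exact comparison in Section 3 is the one in Ziemann's proof of the Hanson–Wright inequality [Zie]. Li [Li] used Lindeberg interpolation of low-order moments to prove low-degree bounds for correlated spiked models, where the overlap is a function of two normalized sums. Treating small and large deviations separately is familiar from [PWBM, KWB]. The new step is the one-sided, degree-independent comparison in Lemma 2.

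Sections 2–4 give the full proof and use only textbook facts. Constants never depend on $N$, and $N$ is assumed large.

## 2. Reduction to a quadratic form

### The overlap

Let $A=\beta^2\Phi/N$ and $\exp_D(t)=\sum_{d=0}^Dt^d/d!$. Multiply each observation by $\sqrt{\Phi_{ij}}$. The data become a standard Gaussian vector $W$ under $\mathbb Q$, and $S+W$ under $\mathbb P$, where $S_{ij}=\sqrt{A_{ij}}\langle x_i,x_j\rangle$. Under either hypothesis of Theorem 1, all moments of $S$ are finite, because $(\mathbb E|x|^k)^2=\mathbb E|u|^k<\infty$.

Let $S'$ be an independent copy of $S$, built from vectors $x_i'$, and put $u_i=x_i\otimes x_i'$. Then
$$R:=\langle S,S'\rangle=\sum_{i\le j}A_{ij}\langle u_i,u_j\rangle.$$

The orthonormal Hermite polynomials satisfy $\mathbb EH_\alpha(s+W)=s^\alpha/\sqrt{\alpha!}$. Expand $f$ in this basis. Cauchy–Schwarz and the multinomial theorem give
$$1+\chi^2_{\le D}=\sum_{\alpha:\ \sum_e\alpha_e\le D}\frac{(\mathbb ES^\alpha)^2}{\alpha!}=\mathbb E\exp_D(R).\tag{2}$$
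Likewise, squaring the likelihood ratio $\mathbb E_S\,e^{\langle S,W\rangle-|S|^2/2}$ and integrating over $W$ gives $1+\chi^2=\mathbb Ee^R$.

Applying the definition of $\chi^2_{\le D}$ to $f-\mathbb E_{\mathbb Q}f$ gives
$$(\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f)^2\le(1+\chi^2_{\le D})\operatorname{Var}_{\mathbb Q}f\qquad(\deg f\le D).$$
By Cauchy–Schwarz, the same holds with $\chi^2$ for every $f\in L^2(\mathbb Q)$, and $\mathbb P(E)^2\le(1+\chi^2)\,\mathbb Q(E)$ for every event $E$. This proves both "hence" statements in Theorem 1. It remains to bound $\mathbb E\exp_D(R)$ and $\mathbb Ee^R$.

### Separating the diagonal

Let $A^\circ$ be $A$ with its diagonal set to zero. Since $\|A^\circ\|\le\|A\|+\beta^2B/N$, by (1) we can fix $\theta\in(1,2]$ with $\theta^3\|A^\circ\|\le1$ for all large $N$. Set $M=\theta A^\circ$ and $b=\beta^2B\theta/(\theta-1)$. Then
$$M_{ii}=0,\qquad 0\le M_{ij}\le b/N,\qquad\|\theta M\|\le1/\theta.\tag{3}$$

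For $\mathbf z=(z_1,\dots,z_N)\in(\mathbb R^m)^N$, define
$$q(\mathbf z)=\sum_{i<j}M_{ij}\langle z_i,z_j\rangle.$$
Write $\mathbf u=(u_1,\dots,u_N)$ and $T=\frac bN\sum_i|u_i|^2$. Then
$$|R|\le\tfrac1\theta|q(\mathbf u)|+\big(1-\tfrac1\theta\big)T\le\max\{|q(\mathbf u)|,\,T\}.\tag{4}$$
So we may treat $q(\mathbf u)$ and $T$ separately.

### The Gaussian case

Let $\mathbf g=(g_1,\dots,g_N)$ consist of independent copies of $g\sim\mathcal N(0,\theta I_m)$, independent of $\mathbf u$. By (3), the eigenvalues $\mu_j$ of $\theta M$ satisfy
$$\sum_j\mu_j=0,\qquad\sum_j\mu_j^2\le\theta^2b^2,\qquad|\mu_j|\le1/\theta.$$
Diagonalize $M$ and use $-\log(1-y)\le y+y^2/(1-y)$ for $y<1$. This gives
$$\mathbb Ee^{\pm q(\mathbf g)}=\prod_j(1\mp\mu_j)^{-m/2}\le\exp\Big(\frac{m\theta^2b^2}{2(1-1/\theta)}\Big)=:G.\tag{5}$$

### Replacing one vector

Let $\mathbf z^i=(g_1,\dots,g_i,u_{i+1},\dots,u_N)$, so that $\mathbf z^0=\mathbf u$ and $\mathbf z^N=\mathbf g$. Since $q$ is affine in each vector,
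$$q(\mathbf z^{i-1})=r_i+\langle u_i,h_i\rangle,\qquad q(\mathbf z^i)=r_i+\langle g_i,h_i\rangle.\tag{6}$$
Here $r_i$ collects the terms not involving the index $i$, and
$$h_i=\sum_{j<i}M_{ij}g_j+\sum_{j>i}M_{ij}u_j.$$
The pair $(r_i,h_i)$ is independent of $(u_i,g_i)$.

## 3. The statistical bound: proof of Theorem 1(b)

By hypothesis, $\mathbb Ee^{\langle u,h\rangle}\le\mathbb Ee^{\langle g,h\rangle}$ for all $h$. Conditioning on $(r_i,h_i)$ in (6) shows that $\mathbb Ee^{\pm q(\mathbf z^i)}$ is nondecreasing in $i$. So $\mathbb Ee^{|q(\mathbf u)|}\le2G$ by (5).

For the diagonal, let $\xi\sim\mathcal N(0,I_m)$ be independent of $u$. For $0\le s<1/2$,
$$\mathbb Ee^{s|u|^2}=\mathbb Ee^{\sqrt{2s}\langle u,\xi\rangle}\le\mathbb Ee^{s|\xi|^2}=(1-2s)^{-m/2}.$$
Taking $s=b/N$ and using (4), we get
$$\mathbb Ee^R\le2G+(1-2b/N)^{-mN/2}=O(1).\qquad∎$$

## 4. The low-degree bound: proof of Theorem 1(a)

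After decreasing $a$, there is a constant $L$ such that
$$\mathbb E\big[(1+|z|)^3e^{a|z|}\big]\le L\qquad\text{for }z=u\text{ and }z=g.\tag{7}$$
Both vectors are centered. The inequalities $e^y\le1+ye^y$ and $e^y\le1+y+y^2e^{|y|}$ therefore give, for both of them,
$$\mathbb Ee^{s|z|}\le e^{Ls}\quad(0\le s\le a),\qquad\mathbb Ee^{\langle z,h\rangle}\le e^{L|h|^2}\quad(|h|\le a).\tag{8}$$

For $D\ge2$, define
$$F(t)=\sum_{d=2}^D\frac{|t|^d}{d!}.$$
Dropping the linear term makes $F$ twice continuously differentiable. We have $0\le F(t)\le e^{|t|}$. Also $\exp_D(|t|)\le2+2F(t)$, because $|t|\le1+t^2/2$.

### Step 1. A replacement increases the expectation when $h$ is small

**Lemma 2.** *Let $\delta=\min\{a,(\theta-1)/(2L)\}$. For all $D\ge2$, all $r\in\mathbb R$, and all $h\in\mathbb R^m$ with $|h|\le\delta$,*
$$\mathbb EF(r+\langle u,h\rangle)\le\mathbb EF(r+\langle g,h\rangle).$$

*Proof.* We have $F''(t)=\exp_{D-2}(|t|)>0$. Since $0\le\exp_k'\le\exp_k$ on $[0,\infty)$, the function $\log F''$ is 1-Lipschitz. Hence
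$$|F''(r+y)-F''(r)|\le F''(r)\,(e^{|y|}-1)\le F''(r)\,|y|e^{|y|}.$$
Taylor's theorem now gives
$$\Big|F(r+s)-F(r)-F'(r)s-\tfrac12F''(r)s^2\Big|\le\tfrac12F''(r)\,|s|^3e^{|s|}.$$

Apply this to $s=\langle u,h\rangle$ and to $s=\langle g,h\rangle$. Both are centered. The first has variance at most $|h|^2$, and the second has variance $\theta|h|^2$. Both satisfy $\mathbb E|s|^3e^{|s|}\le L|h|^3$, by (7). Therefore
$$\mathbb EF(r+\langle u,h\rangle)-\mathbb EF(r+\langle g,h\rangle)\le\tfrac12F''(r)\,|h|^2\,\big(1-\theta+2L|h|\big)\le0.\qquad∎$$

Condition on $(r_i,h_i)$ in (6), and apply the lemma on the event $|h_i|\le\delta$. Since $F\ge0$, we obtain
$$\mathbb EF(q(\mathbf z^{i-1}))\le\mathbb EF(q(\mathbf z^i))+\mathbb E\big[F(q(\mathbf z^{i-1}))\,\mathbf 1\{|h_i|>\delta\}\big].\tag{9}$$

### Step 2. The event $|h_i|>\delta$ is exponentially unlikely

Let $v$ be a unit vector and let $0<t\le a/b$. Since $0\le tNM_{ij}\le tb\le a$, Markov's inequality and (8) give
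$$\Pr\big(\langle h_i,v\rangle>\delta/\sqrt m\big)\le e^{-tN\delta/\sqrt m}\,\mathbb Ee^{tN\langle h_i,v\rangle}\le e^{-N(t\delta/\sqrt m-Lb^2t^2)}.$$
Fix $t$ so small that $\gamma:=t\delta/\sqrt m-Lb^2t^2>0$. A union bound over the $2m$ signed coordinate vectors gives
$$\Pr(|h_i|>\delta)\le2m\,e^{-\gamma N}.\tag{10}$$
The constant $\gamma$ does not depend on $D$.

### Step 3. Choosing the degree and summing

For $d\le D$ we have $(2d)!/d!\le(2D)^d$. So for $y\ge0$,
$$\exp_D(y)\le\sum_{d\ge0}\frac{(2Dy)^d}{(2d)!}\le e^{\sqrt{2Dy}}.$$
Now set
$$\varepsilon=\min\{a/2,\ \gamma/(4L)\},\qquad c=\varepsilon^2/(2b),\qquad D=\lfloor cN\rfloor.$$
With this choice,
$$\exp_D(by^2/N)\le e^{\varepsilon y}\qquad\text{for all }y\ge0.\tag{11}$$

By (3), $|q(\mathbf z)|\le\frac bN(\sum_j|z_j|)^2$. Hence (11) gives $F(q(\mathbf z))\le\exp(\varepsilon\sum_j|z_j|)$. By independence and (8),
$$\mathbb E\big[F(q(\mathbf z^{i-1}))^2\big]\le e^{2L\varepsilon N}\le e^{\gamma N/2}.$$
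By Cauchy–Schwarz and (10), the last term in (9) is at most $\sqrt{2m}\,e^{-\gamma N/4}$. Summing (9) over $i$ and using (5), we get
$$\mathbb EF(q(\mathbf u))\le2G+N\sqrt{2m}\,e^{-\gamma N/4}=2G+o(1).\tag{12}$$

### Step 4. The diagonal

For nonnegative arguments, comparing coefficients gives $\exp_D(\sum_iy_i)\le\prod_i\exp_D(y_i)$ and $\exp_D(y)\le1+y\exp_D(y)$. Together with (11) and (7), these yield
$$\mathbb E\exp_D(T)\le\Big(1+\frac bN\,\mathbb E\big[|u|^2e^{\varepsilon|u|}\big]\Big)^N\le e^{bL}.\tag{13}$$

Finally, combine (2), (4), (12) and (13):
$$1+\chi^2_{\le D}\le\mathbb E\exp_D(|q(\mathbf u)|)+\mathbb E\exp_D(T)\le2+4G+e^{bL}+o(1).$$
This completes the proof of Theorem 1. ∎

## 5. Remarks

**Comparison with the earlier proofs.** The proof of Theorem A in [DK] uses the blocks to reduce to a random vector of fixed dimension. It then applies net arguments, local subgaussian tail bounds from [BBKMW], and two results on truncated exponentials imported from earlier papers of Kunisky.

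Their proof of Theorem B is a separate argument that expands each moment of $R$ over even set partitions. It needs new bounds on graph sums, a regrouping of partitions by perfect matchings, a Poisson moment bound for Touchard polynomials, and the cycle-count generating function of random 2-regular multigraphs. The regrouping is what forces $\nu$ to be symmetric.

None of these tools is used above. After the standard identity (2), the main ingredients are a Gaussian integral, a Taylor expansion and a Chernoff bound. The rank enters only through the constants. Symmetry is unnecessary because the third moment is absorbed by the variance gap $\theta-1$ in Lemma 2.

**The threshold is sharp for $\chi^2_{\le D}$.** This complement is not needed for Theorem 1. It follows from the standard device of counting cycles. Suppose that $0\le\Phi_{ij}\le B$, that $\nu$ has all moments and $\|\Sigma\|=1$, and that $\lambda:=\liminf_N\beta^2\lambda_1(\Phi)/N>1$.

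Fix an even $d\ge4$. In (2), keep only those $\alpha$ that are indicators of the edge set of a $d$-cycle $C$. For such $\alpha$,
$$(\mathbb ES^\alpha)^2=(\operatorname{tr}\Sigma^d)^2\prod_{e\in C}A_e\ge\prod_{e\in C}A_e.$$
Each cycle corresponds to $2d$ closed walks of length $d$. At most $\binom d2N^{d-1}$ closed walks of length $d$ repeat a vertex, and each has weight at most $(\beta^2B/N)^d$. Since $\operatorname{tr}A^d\ge\|A\|^d$, we obtain
$$\liminf_N\,(1+\chi^2_{\le d})\ge\liminf_N\frac{\operatorname{tr}A^d}{2d}\ge\frac{\lambda^d}{2d}.$$
Hence $\chi^2_{\le D}\to\infty$ whenever $D\to\infty$. This recovers the supplementary result [DK, Theorem 1.12] and, for bounded $\Phi$, also [DK, Theorem 1.13].
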